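\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{topsep=3pt,itemsep=1pt,parsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\two}{\mathbf 2}
\newcommand{\wG}{\widetilde G}
\DeclareMathOperator{\pos}{pos}

\title{The Kelly--Trotter product problem for many factors\\
and for posets of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kelly--Trotter conjecture, recently disproved, predicts that a factor of
dimension \(d\geq3\) contributes at least \(d-2\) to the dimension of a product
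of posets. We show that the correct value is \(\min\{d-2,2\}\). The least
dimension of a product of \(k\) posets of dimension \(d\) is exactly \(k+2\)
for \(d=3\), and it is \(2k+O_d(1)\) for every \(d\geq4\). The upper bound comes
from a single poset of dimension \(d\) that adds at most two to the dimension
of every poset of sufficiently large dimension. We also prove that two posets
of dimension four always have a product of dimension at least five. Hence
Trotter's product conjecture fails in dimension four as well as in dimension
three. The lower bounds rest on the Borsuk--Ulam theorem and on a structure
theorem obtained from universal covers. They use neither the classification
of \(3\)-irreducible posets nor a computer.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
order dimension; Cartesian product; generalized crowns; Borsuk--Ulam theorem.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
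Primary 06A07; Secondary 05C15, 55M20.

\section{Introduction}\label{sec:introduction}

The dimension of a product of two finite posets lies between the larger of
their dimensions and the sum of their dimensions. Two conjectures were made
about how low it can be. Kelly and Trotter~\cite{KT} proposed that always
\begin{equation}\label{eq:KT}
  \dim(P\times Q)\geq\dim P+\dim Q-2.
\end{equation}
Trotter~\cite{Trotter1985} later proposed the opposite: whenever
\(1\leq m\leq n\), some posets of dimensions \(m\) and \(n\) have a product of
dimension \(n\). Both conjectures concern the function
\[
  \mu(d_1,\ldots,d_k)
  =\min\bigl\{\dim(P_1\times\cdots\times P_k):\dim P_i=d_i\text{ for all }i\bigr\}.
\]
The second says that \(\mu(m,n)=n\). The first, applied repeatedly, would give
\begin{equation}\label{eq:KTk}
  \mu(d_1,\ldots,d_k)\geq2+\sum_{i=1}^k(d_i-2).
\end{equation}

Reuter~\cite{Reuter} showed that the square of a poset of dimension three has
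dimension at least four. Felsner, M\"utze, and Wittmann~\cite{FMW} obtained
the same bound for two \(3\)-irreducible factors, unless exactly one of them
is a crown. Dong and Wang~\cite{DW1} settled that last case and so proved
\(\mu(3,3)=4\). Their proof goes through the list of \(3\)-irreducible posets
and uses a computer for ten of them. No such list is available in dimension
four. To our knowledge, the only nontrivial lower bound on \(\mu\) in the
literature is \(\mu(3,3)\geq4\).

In a second paper, Dong and Wang~\cite{DW2} disproved~\eqref{eq:KT}. For every
\(d\geq8\) they found a poset \(Q\) of dimension \(d\) with
\(\dim(X\times Q)\leq\dim X+d-3\) whenever \(\dim X\geq3\). For large \(d\) and
\(\dim X\geq d\), their coverings of incidence posets of complete graphs reduce
the increment \(d-3\) to \(2d/\log_26+O(1)\), which is about \(0.77d\). We
reduce it to two, the least possible value.

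\medskip
\noindent\textbf{Theorem~\ref{thm:two}.}\quad
\textit{For every \(d\geq4\) there are a poset \(Q\) of dimension \(d\) and an
integer \(c(d)\) such that
\[
  \dim(X\times Q)\leq\max\{\dim X,c(d)\}+2
\]
for every poset \(X\). Conversely, \(\dim(\two^m\times Q)\geq m+2\) for every
\(m\geq1\) and every poset \(Q\) with \(\dim Q\geq4\).}

\medskip
Here \(\two\) is the two-element chain. Our second result gives the correct form
of~\eqref{eq:KTk} for any number of factors.

\medskip
\noindent\textbf{Theorem~\ref{thm:many}.}\quad
\textit{Let \(3\leq d_1,\ldots,d_k\leq d\), and put
\(w=\sum_i\min\{d_i-2,2\}\). Then
\[
  \max\{w,k+2\}\leq\mu(d_1,\ldots,d_k)\leq w+c(d),
\]
where \(c(d)\) depends only on \(d\), and \(c(3)=c(4)=2\).}

\medskip
Thus \eqref{eq:KTk} is an equality for factors of dimension three, and the case
\(k=2\) is the theorem of~\cite{DW1}. For factors of dimension three or four,
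\eqref{eq:KTk} is correct to within two, however many factors there are. From
dimension five on, its error grows linearly with \(k\).

For two factors of dimension four, Theorem~\ref{thm:many} gives only the trivial
lower bound. Most of the paper is devoted to improving it.

\medskip
\noindent\textbf{Theorem~\ref{thm:four}.}\quad
\textit{If \(\dim P\geq4\) and \(\dim Q\geq4\), then \(\dim(P\times Q)\geq5\).}

\medskip
So Trotter's conjecture is false for \(m=n=4\), and no poset satisfies
\(\dim P=\dim(P\times P)=4\). We do not decide here whether \(\mu(4,4)\) is five
or six. For \(d\geq5\), our constant \(c(d)\) is a Ramsey number, and we have not
tried to optimize it.

The posets in Theorem~\ref{thm:two} are subposets of incidence posets of a
variant of the shift graphs of Erd\H{o}s and Hajnal~\cite{EH}. We show in
Section~\ref{sec:construction} that they have Reuter's covering property.
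Section~\ref{sec:topology} derives lower bounds from the Borsuk--Ulam theorem,
in the manner of Lov\'asz's bound on chromatic numbers~\cite{Lovasz}. These
bounds parallel Skopenkov's theorem on embedding products of graphs in
Euclidean space~\cite{Skopenkov}.

For Theorem~\ref{thm:four} we divide posets into orientable and nonorientable
ones. Informally, a poset is orientable if left and right can be told apart
consistently along its short induced paths. Two nonorientable factors give two
M\"obius bands, and their product needs dimension five. An orientable poset of
dimension at least four must contain a generalized crown of a specific kind.
This structure theorem, proved in Section~\ref{sec:orientable}, takes the place
of a classification. Section~\ref{sec:crowns} treats products with these crowns.

\section{Preliminaries}\label{sec:preliminaries}

All posets are finite, and \([n]=\{1,\ldots,n\}\). The \emph{dimension} of a poset
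is the least \(n\geq1\) such that it embeds in a product of \(n\)
chains~\cite{DM}. We use the following facts from~\cite{Trotter1992}. Deleting a
point lowers the dimension by at most one. Replacing points by chains does not
change it. A poset of dimension at least three has a component of the same
dimension.

It is convenient to work with bipartite graphs. A \emph{bigraph} is a bipartite
graph whose two sides are called \emph{rows} and \emph{columns}. Bigraphs are
finite, except for the cover in Section~\ref{sec:orientable}. We write
\(u\sim v\) for adjacency. A \emph{nonedge} is a pair \((a,b)\) of a row and a
column with \(a\not\sim b\). An \emph{extension} is a real function \(f\) on the
vertices with \(f(a)\leq f(b)\) for every edge \((a,b)\). It \emph{reverses} a
nonedge \((a,b)\) if \(f(a)>f(b)\). A \emph{realizer} is a family of extensions
that together reverse all nonedges. The least size of a realizer of \(G\) is its
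(Ferrers) \emph{dimension} \(\dim G\). It is monotone under induced subgraphs.
If it is at least three, it is attained on a component, since two extensions
can stack the components in opposite orders.

The rows of \(G\times H\) are the pairs of rows, its columns are the pairs of
columns, and adjacency means adjacency in both coordinates. For a poset \(P\),
let \(G_P\) have one copy of \(P\) as rows and another as columns, with
\(a\sim b\) if and only if \(a\leq b\). Then
\[
  G_{P\times Q}=G_P\times G_Q,
  \qquad
  \dim G_P=\dim P\quad\text{if }|P|\geq2.
\]
Indeed, the coordinates of an embedding of \(P\) form a realizer of \(G_P\).
Conversely, the maps \(x\mapsto\max\{f(a):a\text{ a row},\ a\leq x\}\), for \(f\)
in a realizer, embed \(P\).

Nonedges \((a,b)\) and \((a',b')\) \emph{conflict} if \(a\sim b'\) and
\(a'\sim b\). No extension reverses both. More generally, an
\emph{alternating cycle} is a cyclic sequence of nonedges \((a_i,b_i)\) with
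\(a_i\sim b_{i+1}\) for all \(i\). A set of nonedges is reversed by a single
extension if and only if it contains no alternating cycle. To see this, direct
the edges from rows to columns and the given nonedges from columns to rows,
and sort topologically.

The next lemma is a theorem of Cogis~\cite{Cogis}; see also~\cite{DDF,FT}.

\begin{lemma}\label{lem:cogis}
If \(\dim P\geq3\), then the conflict graph on the nonedges of \(G_P\) has an
odd cycle.
\end{lemma}

Let \(Z_3\) consist of one point below three pairwise incomparable points, and
let \(Z_3^d\) be its dual. Let \(C_2\) consist of two incomparable points below two
incomparable points. These posets play a similar role in~\cite{FMW}.

\begin{lemma}\label{lem:four-posets}
If \(\dim P\geq4\), then \(P\) contains \(Z_3\), \(Z_3^d\), \(C_2\), or \(\two^2\).
\end{lemma}

\begin{proof}
Suppose that \(P\) contains none of them. We may assume that \(P\) is connected.
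Every interval of \(P\) is a chain. Let \(D(x)\) be the set of minimal elements
below \(x\), and let \(U(x)\) be the set of maximal elements above \(x\). Each has
at most two elements, and one of them is a singleton. Call \((D(x),U(x))\) the
type of \(x\). If \(D(x)\subseteq D(y)\) and \(U(y)\subseteq U(x)\), then \(x\) and
\(y\) lie in a common interval. They are therefore comparable, and \(x<y\) if
their types differ. Thus \(P\) arises from the poset of types by replacing
points by chains.

The comparability graph on the minimal and maximal elements is a path or a
cycle. Insert a new point into each of these comparabilities. The poset of
types embeds in the resulting poset: types of sizes \((1,2)\), \((1,1)\), and
\((2,1)\) go to minimal, new, and maximal points. A poset whose cover graph has
at most one cycle has dimension at most three~\cite{AS}. Hence
\(\dim P\leq3\), a contradiction.
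\end{proof}

\section{Posets that add at most two}\label{sec:construction}

An \emph{\((r,m)\)-covering} of a poset \(Q\) is an embedding
\((F_1,\ldots,F_m):Q\to\R^m\), together with a label in \([r]\) for each value of
each \(F_j\), subject to the following condition. For all \(z\leq z'\) and
\(i\in[r]\), some \(F_j\) takes at \(z\) and \(z'\) a common value with label \(i\).
This notion and the next lemma are due to Reuter~\cite{Reuter}; see
also~\cite{FMW,Bergman,DW2}.

\begin{lemma}\label{lem:covering}
If \(Q\) has an \((r,m)\)-covering, then
\(\dim(X\times Q)\leq\max\{\dim X,r\}+m-r\) for every poset \(X\).
\end{lemma}

\begin{proof}
Let \((g_1,\ldots,g_n)\) embed \(X\) in \(\R^n\), where \(n=\max\{\dim X,r\}\).
Assign to \((x,z)\) the numbers \(g_i(x)\) for \(i>r\), and the \(m\) pairs
\((F_j(z),g_\ell(x))\), where \(\ell\) is the label of \(F_j(z)\). Order the pairs
lexicographically. All these coordinates preserve order. If \(z\nleq z'\), some
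\(F_j\) puts \((x,z)\) above \((x',z')\). If \(z\leq z'\) and \(g_i(x)>g_i(x')\), then
either \(i>r\) or a common value with label \(i\) does so.
\end{proof}

For example, the standard example \(S_n\), \(n\geq3\), consists of the vectors in
\(\{0,1\}^n\) with exactly one \(1\) or exactly one \(0\). It has dimension \(n\).
Comparable elements have a common \(0\) and a common \(1\), so \(S_n\) has a
\((2,n)\)-covering. This gives the known bound
\begin{equation}\label{eq:standard}
  \dim(X\times S_n)\leq\max\{\dim X,2\}+n-2.
\end{equation}

Let \(N\geq7\). Form a graph whose vertices are the increasing sequences
\(u=(u_1,\ldots,u_5)\) in \([N]\), with an edge \(uv\) whenever
\[
  (u_3,u_4,u_5)=(v_1,v_2,v_3).
\]
We always write the ends of an edge in this order. Let \(T_N\) be the poset of
vertices and edges of this graph, ordered by inclusion.

\begin{proposition}\label{prop:covering}
The poset \(T_N\) has an \((N,N+2)\)-covering.
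\end{proposition}

\begin{proof}
Choose distinct numbers \(t(u)\in(0,1)\) for the vertices. For \(i\in[N]\), put
\[
  F_i(u)=\begin{cases}t(u),&u_3=i,\\0,&u_3\neq i,\end{cases}
  \qquad
  F_+(u)=u_3-t(u),
  \qquad
  F_-(u)=-u_3-t(u).
\]
On an edge, let each function take the larger of its values at the ends. Since
\(u_3<v_3\) for an edge \(uv\), we have \(F_+(uv)=F_+(v)\) and
\(F_-(uv)=F_-(u)\).

Suppose that a vertex \(y\) is at most \(uv\) in all \(N+2\) coordinates. Since
\(F_{y_3}(y)>0\), we have \(y_3\in\{u_3,v_3\}\). If \(y_3=v_3\), then \(F_{y_3}\)
gives \(t(y)\leq t(v)\) and \(F_+\) gives \(t(y)\geq t(v)\), so \(y=v\). If
\(y_3=u_3\), then \(F_{y_3}\) and \(F_-\) give \(y=u\). For the same reason, distinct
vertices have incomparable images. Hence the functions embed \(T_N\).

Give every value of \(F_i\) the label \(i\). Give the value \(F_+(v)\) the label
\(v_1\), and give the value \(F_-(u)\) the label \(u_5\). This is well defined
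because \(F_+\) and \(F_-\) are injective on vertices. The covering condition is
clear when \(z=z'\). The elements \(u\) and \(uv\) agree in every \(F_i\) with
\(i\neq v_3\). They also agree in \(F_-\), where the label is \(u_5=v_3\). The
elements \(v\) and \(uv\) agree in every \(F_i\) with \(i\neq u_3\). They also agree
in \(F_+\), where the label is \(v_1=u_3\).
\end{proof}

\begin{proposition}\label{prop:ramsey}
We have \(\dim T_N\to\infty\) as \(N\to\infty\).
\end{proposition}

\begin{proof}
We adapt the classical Ramsey argument for complete graphs. Let
\((g_1,\ldots,g_d)\) embed \(T_N\) in \(\R^d\). Color each set
\(\{z_1<\cdots<z_6\}\subseteq[N]\) by the set of those \(j\) for which
\(g_j(z_1,\ldots,z_5)<g_j(z_2,\ldots,z_6)\). If \(N\) is large in terms of \(d\),
some set \(\{z_1<\cdots<z_7\}\) is homogeneous. Put
\[
  u=(z_1,\ldots,z_5),\qquad y=(z_2,\ldots,z_6),\qquad v=(z_3,\ldots,z_7).
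\]
Then \(uv\) is an edge, and \(g_j(y)\) lies between \(g_j(u)\) and \(g_j(v)\) for
every \(j\). This forces \(y\leq uv\), which is false.
\end{proof}

\section{Lower bounds from the Borsuk--Ulam theorem}\label{sec:topology}

We use two forms of the Borsuk--Ulam theorem~\cite{Matousek}. A continuous odd
map \(S^{k-1}\to\R^n\setminus\{0\}\) exists only if \(n\geq k\). If \(n=k\), such a
map is not null-homotopic.

For a bigraph \(G\), let \(K(G)\) be the space of pairs \((\lambda,\nu)\) of
probability measures, on the rows and on the columns, such that every row in
the support of \(\lambda\) is adjacent to every column in the support of \(\nu\).
We regard an edge as a pair of point masses. If two edges share a vertex, the
segment between them lies in \(K(G)\).

For \(x=(\lambda,\nu)\) and \(y=(\lambda',\nu')\), write \(x\npreceq y\) if the
support of \(\lambda\otimes\nu'\) contains a nonedge. Call \(x\) and \(y\)
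\emph{separated} if at least one of \(x\npreceq y\) and \(y\npreceq x\) holds, and
\emph{incomparable} if both hold. Product measures give a continuous map
\[
  K(G_1)\times\cdots\times K(G_k)\longrightarrow K(G_1\times\cdots\times G_k).
\]
Two tuples that are separated, or incomparable, in one coordinate have
separated, or incomparable, images.

Given a realizer \(f_1,\ldots,f_n\) of \(G\), put
\[
  \rho_j(x,y)=(\lambda\otimes\nu')\bigl\{(a,b):f_j(a)>f_j(b)\bigr\},
  \qquad
  h_j(x,y)=\rho_j(x,y)-\rho_j(y,x).
\]
Let \(h=(h_1,\ldots,h_n)\), and let \(\bar h\) be its image in
\(\R^n/\R(1,\ldots,1)\cong\R^{n-1}\). Both maps are continuous and change sign
when \(x\) and \(y\) are exchanged.

\begin{lemma}\label{lem:h}
If \(x\npreceq y\), then \(h(x,y)\) has a positive coordinate. Hence \(h\) is nonzero
on separated pairs, and \(\bar h\) is nonzero on incomparable pairs.
\end{lemma}

\begin{proof}
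Some \(\rho_j(x,y)\) is positive. A nonedge counted by \(\rho_j(x,y)\) would
conflict with one counted by \(\rho_j(y,x)\). Thus \(\rho_j(y,x)=0\).
\end{proof}

\begin{proposition}\label{prop:circles}
If \(\dim P_i\geq3\) for all \(i\), then \(\dim(P_1\times\cdots\times P_k)\geq k+2\).
\end{proposition}

\begin{proof}
Fix \(i\). By Lemma~\ref{lem:cogis}, there are an odd \(m\) and nonedges
\((a_t,b_t)\) of \(G_{P_i}\), \(t\in\Z_m\), such that consecutive ones conflict. For
\(t\in\Z_{2m}\), put \(v_t=a_t\) if \(t\) is even and \(v_t=b_t\) if \(t\) is odd.
Then \(e_t=v_tv_{t+1}\) is an edge, and \(e_t\) and \(e_{t+m}\) are incomparable.
Joining consecutive edges by segments gives a loop
\(u_i:\R/2\Z\to K(G_{P_i})\) such that \(u_i(z)\) and \(u_i(z+1)\) are always
incomparable. Let \(u\) be the product of these loops.

Suppose that the product has a realizer \(f_1,\ldots,f_{k+1}\). Among the rows
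that occur in the supports of points \(u(z)\), take one maximizing \(f_1\), and
fix a \(z\) at which it occurs. Then \(\rho_1(u(z'),u(z))=0\) for all \(z'\). For
\(0\leq\tau\leq1/2\) and \(\theta\in\partial[-1,1]^k\), put
\[
  \Phi_\tau(\theta)=\bar h\bigl(u(z+(1-\tau)\theta),\,u(z-\tau\theta)\bigr)\in\R^k.
\]
Some \(\theta_i\) is \(\pm1\), so \(\Phi_\tau(\theta)\neq0\) by Lemma~\ref{lem:h}.
The map \(\Phi_{1/2}\) is odd. For \(\tau=0\) we have \(h_1\leq0<h_j\) for some
\(j\). Hence \(\Phi_0\) misses the ray through the image of \((1,0,\ldots,0)\), and
so it is null-homotopic. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{proposition}\label{prop:discs}
Suppose that none of \(P_1,\ldots,P_k\) is an antichain and that \(s\) of them have
dimension at least four. Then \(\dim(P_1\times\cdots\times P_k)\geq k+s\).
\end{proposition}

\begin{proof}
For \(x<y\) in a poset, consider the path in \(K\) through the edges \((x,x)\),
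\((x,y)\), and \((y,y)\). Its ends are separated. If \(z\) is outside the interval
\([x,y]\), then \((z,z)\) is separated from every point of this path. For each
factor of dimension at most three, choose such a path
\(u_i:[-1,1]\to K(G_{P_i})\).

Each other factor contains a poset \(S\) from Lemma~\ref{lem:four-posets}. The
cover graph of \(S\) is a claw or a \(4\)-cycle. In either graph, two tokens on
distinct vertices can exchange places by moving one at a time along edges,
without meeting. This gives a path of separated pairs in \(K(G_S)\) from some
\((x,y)\) to \((y,x)\). Its two coordinates together form a loop whose antipodal
points are separated.

The space \(K(G_S)\) is contractible. If \(S\) has a least element, move \(\lambda\)
linearly to the point mass there, and then move \(\nu\). The case of a greatest
element is dual. For \(S=C_2\), the space is a square with a triangle attached to
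each side. So the loop extends to a map \(u_i\) from a disc to
\(K(G_S)\subseteq K(G_{P_i})\).

The product \(u\) of the maps \(u_i\) is defined on a ball of dimension \(k+s\). For
any realizer, \(z\mapsto h(u(z),u(-z))\) is odd and has no zero on the boundary.
The realizer therefore has at least \(k+s\) members.
\end{proof}

\section{Orientable bigraphs}\label{sec:orientable}

Let \(v_0v_1\cdots v_m\) be a walk in a bigraph. A \emph{chord} is a pair of
positions \(i,i+3\) with \(v_i\sim v_{i+3}\). The walk is \emph{reduced} if it has
no chord. A \emph{flip} replaces an inner vertex \(v_i\) by a common neighbor of
\(v_{i-1}\) and \(v_{i+1}\). The reduced walks of length three or four are exactly
the induced paths of these lengths. Those of length three are called
\emph{links}.

An \emph{orientation} assigns a sign \(\sigma=\pm1\) to each link so that
\begin{enumerate}[label=\textup{(O\arabic*)},leftmargin=*]
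\item reversing a link changes its sign;
\item \(\sigma(v_0v_1v_2v_3)=\sigma(v_1v_2v_3v_4)\) whenever \(v_0\cdots v_4\) is
reduced;
\item a flip does not change the sign.
\end{enumerate}
A bigraph is \emph{orientable} if it has an orientation.

For integers \(p\geq1\) and \(q\geq p+2\), let \(G_{p,q}\) have the elements of
\(\Z_q\) as rows and the cyclic intervals \([i,i+p]\) as columns, with adjacency
given by membership. This is the comparability graph of Trotter's generalized
crown \(S_{p+2}^{q-p-2}\)~\cite{Trotter1974}. We prove the following structure
theorem in Sections~\ref{sec:sign}--\ref{sec:extract}.

\begin{theorem}\label{thm:structure}
Every orientable bigraph of dimension at least four contains an induced
\(G_{p,q}\) with \(2p<q<3p\).
\end{theorem}

\subsection{Two nonorientable factors}

\begin{proposition}\label{prop:mobius}
If \(G_1\) and \(G_2\) are not orientable, then \(\dim(G_1\times G_2)\geq5\).
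\end{proposition}

\begin{proof}
Let \(G\) be nonorientable. Call the passage between the two links in (O2) a
shift. Some link can be turned into its reverse by shifts and flips, since
otherwise we could give opposite signs to each equivalence class and its
reverse. Flips preserve ends, so at least one shift occurs.

Map the graph \(G\), without its isolated vertices, into \(K(G)\) as follows. A
vertex \(v\) goes to the pair formed by the point mass at \(v\) and the uniform
measure on its neighbors. An edge \(e\) goes to the two segments joining the
images of its ends to the point \(e\in K(G)\). The image of a \(4\)-cycle is
null-homotopic. Indeed, the part between two consecutive edges can be
straightened inside a convex set, and the resulting loop lies in the convex set
of pairs supported on the cycle.

Consider the space of paths in \(K(G)\) with incomparable ends. If
\(v_0\cdots v_4\) is reduced, every point on the image of \(v_0v_1\) is incomparable
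with every point on the image of \(v_3v_4\). So a shift can be performed
continuously within this space. A flip changes a path by a homotopy that fixes
its ends, and every link in our sequence has the same ends as a link involved
in a shift. We obtain a continuous map \(u:[0,1]\times[-1,1]\to K(G)\) such that
\[
  u(1,s)=u(0,-s),
  \qquad
  u(t,1)\text{ and }u(t,-1)\text{ are incomparable}.
\]
Thus \(u\) is defined on the unit interval bundle of the M\"obius line bundle over
the circle.

Take the product \(u\) of such maps for \(G_1\) and \(G_2\), and suppose that
\(G_1\times G_2\) has a realizer of size four. Let \(\xi_1,\xi_2\) be the two
M\"obius bundles pulled back to the torus. For \(s\in\partial[-1,1]^2\), the vector
\(\bar h(u(t,s),u(t,-s))\in\R^3\) is nonzero and odd in \(s\). It induces a map
from the projective bundle of \(\xi_1\oplus\xi_2\) to \(\R P^2\) that respects the
canonical double covers. Hence the class \(x\) of this double cover satisfies
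\(x^3=0\) in cohomology modulo two.

Put \(a_i=w_1(\xi_i)\), so that \(a_i^2=0\) and \(a_1a_2\neq0\). By the projective
bundle theorem~\cite{Husemoller}, the cohomology of the projective bundle is
free over that of the torus with basis \(1,x\), and
\(x^2=(a_1+a_2)x+a_1a_2\). It follows that \(x^3=a_1a_2x\neq0\), a contradiction.
\end{proof}

\subsection{The sign of a walk}\label{sec:sign}

For the rest of this section, \(G\) is a connected bigraph with an orientation
\(\sigma\). By (O2), all links along a reduced walk \(W\) of length at least three
have the same sign, which we call \(\sigma(W)\). A walk of length one gets the
sign \(0\).

\begin{lemma}\label{lem:fan}
Let \(W=u_{-1}u_0u_1\cdots u_{2l}\) be reduced, where \(l\geq1\), and let \(c\) be
adjacent to \(u_0,u_2,\ldots,u_{2l}\). Then \(u_{-1}u_0cu_{2l}\) is a link of sign
\(\sigma(W)\).
\end{lemma}

\begin{proof}
Put \(\varepsilon=\sigma(W)\). The case \(l=1\) is (O3). Let \(l\geq2\). By induction,
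applied to subwalks of \(W\) and of its reverse, the walks
\[
  u_{-1}u_0cu_2,\qquad u_{-1}u_0cu_{2l-2},\qquad
  u_1u_2cu_{2l},\qquad u_0cu_{2l-2}u_{2l-1}
\]
are links of sign \(\varepsilon\). Suppose that \(u_{-1}\sim u_{2l}\). Then
\(u_1u_2cu_{2l}u_{-1}\) is reduced, so \(u_2cu_{2l}u_{-1}\) has sign \(\varepsilon\).
So does its flip \(u_2cu_0u_{-1}\), contrary to (O1).

Hence \(u_{-1}\not\sim u_{2l}\), and \(u_{-1}u_0cu_{2l}u_{2l-1}\) is reduced. Its
second link is a flip of \(u_0cu_{2l-2}u_{2l-1}\). Therefore its first link has
sign \(\varepsilon\).
\end{proof}

If a walk has a chord at \(i,i+3\), we may \emph{shorten} it by deleting
\(v_{i+1}\) and \(v_{i+2}\).

\begin{lemma}\label{lem:sign}
The sign extends to all walks of odd length so that it is invariant under
shortenings and flips.
\end{lemma}

\begin{proof}
We use induction on the odd length \(m\). Let \(m\geq3\), and consider two
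shortenings of \(W=v_0\cdots v_m\), at chords starting at \(i<j\). If \(j=i+1\), the
results differ by a flip. If \(j=i+2\), both differ by a flip from the walk
through \(v_iv_{i+3}v_{i+2}v_{i+5}\). If \(j\geq i+3\), they have a common
shortening. So all shortenings of \(W\) have the same sign, and we assign it to
\(W\).

Now let \(W\) and \(W'\) have length \(m\) and differ only at position \(k\), where
they have the vertices \(c\) and \(c'\). If they have a chord at the same positions,
the shortened walks are equal or differ by a flip, and we are done. Suppose
that both have chords, but not at the same positions. Every such chord involves
position \(k\), so we may assume \(c\sim v_{k+3}\) and \(c'\sim v_{k-3}\). Between
\(v_{k-3}\) and \(v_{k+3}\), the two shortened walks are joined by the flips
\[
  v_{k-2}v_{k-1}c,\qquad c'v_{k-1}c,\qquad c'v_{k+1}c,\qquad c'v_{k+1}v_{k+2}.
\]

It remains to treat the case in which one of the walks, say
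\(W'=v_0\cdots v_m\), is reduced. Take a maximal sequence
\(v_i,v_{i+2},\ldots,v_j\) of neighbors of \(c\) that includes the positions
\(k\pm1\). Repeated shortening takes \(W\) to
\(W''=v_0\cdots v_i\,c\,v_j\cdots v_m\). By maximality, \(W''\) has no chord at \(c\).
By Lemma~\ref{lem:fan} and its reversed form, \(v_{i-1}v_icv_j\) and
\(v_icv_jv_{j+1}\) are links of sign \(\sigma(W')\) whenever they are defined. At
least one is defined, since \(m\) is odd and \(j-i\) is even. Thus \(W''\) is
reduced and \(\sigma(W)=\sigma(W'')=\sigma(W')\).
\end{proof}

\subsection{The universal cover}

Attach a disc to every \(4\)-cycle of \(G\). Let \(\wG\) be the graph of the universal
cover of this complex, and let \(\Pi\) be the group of deck transformations. Then
\(\wG\) is a connected, locally finite bigraph on which \(\Pi\) acts freely. Closed
walks of length at most four in \(G\) lift to closed walks. In particular, chords
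lift to chords.

Homotopy of walks is generated by flips and deletions of backtracks. In a walk
of odd length, deleting a backtrack is a shortening. So, for vertices \(u,v\) on
opposite sides of \(\wG\), Lemma~\ref{lem:sign} lets us define \(\sigma(u,v)\) as the
sign of the projection of any walk from \(u\) to \(v\). It vanishes exactly when
\(u\sim v\). Consequently,
\begin{equation}\label{eq:induced}
  \text{every reduced walk of length at least three in \(\wG\) is an induced path.}
\end{equation}

Call edges \((a,b)\) and \((a',b')\) of \(\wG\) \emph{independent} if
\(a\not\sim b'\) and \(a'\not\sim b\). For independent edges \(e,e'\), a shortest path
between them extends to an induced path that starts with \(e\) and ends with
\(e'\). Hence \(\sigma(v,v')\) has the same value for both choices of \(v\in e\) and
\(v'\in e'\) on opposite sides. Write \(e\prec e'\) if this value is \(1\). Exactly
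one of \(e\prec e'\) and \(e'\prec e\) holds.

The proof of the next lemma adapts Gallai's triangle argument~\cite{Gallai} and
the lexicographic method of Hell and Huang~\cite{HH}.

\begin{lemma}\label{lem:two-colors}
The nonedges of \(\wG\) have a \(\Pi\)-invariant coloring with colors \(\pm1\) in
which no alternating cycle is monochromatic.
\end{lemma}

\begin{proof}
Consider ordered pairs of independent edges. Let \(\approx\) be the equivalence
relation generated by \((e,e')\approx(\bar e,\bar e')\) whenever there are
\(v\in e\cap\bar e\) and \(v'\in e'\cap\bar e'\) on opposite sides. The relation
\(\prec\) is constant on each class, so no class equals its reverse.

We modify \(\prec\). Fix a linear order on the vertices of \(G\). For each class,
take the least vertex of \(G\) occurring in the projections of its pairs. If this
vertex occurs only in first edges, declare \(e\prec e'\) for all \((e,e')\) in the
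class. If it occurs only in second edges, declare \(e'\prec e\). Otherwise make no
change. The new relation is still \(\Pi\)-invariant and constant on classes, and it
orders every independent pair in exactly one way.

\medskip
\noindent\textbf{Claim.}
There are no edges with \(e_1\prec e_2\prec e_3\prec e_1\).

\smallskip
Suppose otherwise. Choose a maximal triple of disjoint connected vertex sets
\(M_i\supseteq e_i\) with no edges between them, and let \(M\) be their union. For
\(i\neq j\), all pairs of an edge of \(M_i\) and an edge of \(M_j\) lie in one class
\(\mathcal K_{ij}\).

Let \(v\notin M\) have a neighbor in \(M\). By maximality, \(v\) has neighbors
\(u_i\in M_i\) and \(u_k\in M_k\) with \(i\neq k\). Suppose that some edge \(e\) of the
third set \(M_j\) has no end adjacent to \(v\). Then
\((vu_i,e)\approx(vu_k,e)\), and so \(\mathcal K_{ij}=\mathcal K_{kj}\). This
contradicts the cyclic order. Thus \(v\) is adjacent to all vertices of \(M_j\) on
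the side opposite to \(v\). Now \(v\) has neighbors in all three sets, so the same
holds for all of \(M\).

Next let a column \(w\) and a row \(w'\) lie outside \(M\) and have neighbors in
\(M\). Then \(w\sim w'\). Otherwise, writing \(e_i=(a_i,b_i)\), we would have
\[
  (e_1,e_2)\approx(a_1w,w'b_2)\approx(a_2w,w'b_1)\approx(e_2,e_1).
\]
By these two facts, if \(v\in M_i\) and \(v'\in M_j\) lie on opposite sides, then
independent edges through \(v\) and \(v'\) lie in \(M_i\) and \(M_j\). So
\(\mathcal K_{ij}\) contains no other pairs.

Since \(\wG\) is connected, some vertex outside \(M\) has a neighbor in \(M\), and all
of \(M\) is within distance two of it. Hence \(M\) projects injectively to \(G\). The
set \(M_i\) containing the least vertex then precedes both of the others. This
contradiction proves the claim.

Give a nonedge \((a,b)\) the color \(1\) if \(e\prec e'\) for some edges \(e\ni a\) and
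\(e'\ni b\), and the color \(-1\) otherwise. Conflicting nonedges receive different
colors. In a shortest monochromatic alternating cycle \((a_i,b_i)\), we have
\(a_i\sim b_j\) only for \(j=i+1\). The edges \((a_i,b_{i+1})\) are therefore pairwise
independent, and \(\prec\) is a tournament on them with a directed cycle. Such a
tournament has a directed triangle, contrary to the claim.
\end{proof}

\begin{lemma}\label{lem:line}
Let \(L\) be a two-way infinite induced path in \(\wG\). Every edge of \(\wG\) has an
end that lies on \(L\) or is adjacent to a vertex of \(L\).
\end{lemma}

\begin{proof}
We use the original relation \(\prec\). Suppose that an edge \(e\) has no such end.
Then \(e\) is independent of all edges of \(L\). Consecutive edges of \(L\) share a
vertex, so \(e\) precedes all of them or follows all of them.

Take a shortest path from \(e\) to \(L\), and let \(c\) be its last vertex outside
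\(L\). Continue from \(c\) to its last neighbor on \(L\) and then forward along \(L\).
Alternatively, continue to its first neighbor and then backward. This gives two
induced rays that start with \(e\). They have opposite signs, so \(e\) precedes some
edges of \(L\) and follows others, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cyclic}
The group \(\Pi\) is trivial or infinite cyclic.
\end{lemma}

\begin{proof}
Let \(1\neq g\in\Pi\), and choose \(v\) minimizing the distance from \(v\) to \(gv\).
This distance is at least six. The translates of a shortest path from \(v\) to
\(gv\) under the powers of \(g\) form a two-way infinite walk \(L\). By the choice of
\(v\), it is reduced. By~\eqref{eq:induced}, it is an induced path, so \(g\) has
infinite order. By Lemma~\ref{lem:line}, every vertex is within distance two of
\(L\). Thus \(\langle g\rangle\) has finitely many orbits, and hence finite index in
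\(\Pi\). A torsion-free group with an infinite cyclic subgroup of finite index is
infinite cyclic.
\end{proof}

\subsection{Finding a generalized crown}\label{sec:extract}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume that \(G\) is connected. If \(\Pi\) is trivial, then
Lemma~\ref{lem:two-colors} gives \(\dim G\leq2\). So \(\Pi\) is infinite cyclic,
with a generator \(g\), and every closed walk in \(G\) has a winding number in \(\Z\).

\medskip
\noindent\textbf{Claim.}
Some closed walk with winding number \(w>0\) has length less than \(6w\).

\smallskip
Suppose not. Fix a row \(o\) of \(\wG\). Then \(\operatorname{dist}(o,g^mo)\geq6|m|\)
for all \(m\), so
\[
  \varphi(v)=\min_{m\in\Z}\bigl(\operatorname{dist}(v,g^mo)+6m\bigr)
\]
is well defined. It is even on rows and odd on columns, it changes by one along
each edge, and \(\varphi(gv)=\varphi(v)+6\). Its residues divide \(G\) into layers
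\(V_j\), \(j\in\Z_6\), and every edge joins consecutive layers. The subgraph induced
by \(V_{j-1}\cup V_j\cup V_{j+1}\) lifts isomorphically to three consecutive level
sets of \(\varphi\). By Lemma~\ref{lem:two-colors}, it has an extension \(F_j\) that
reverses all its nonedges of color \((-1)^j\).

For \(j=0,2,4\), the domains of \(F_j\) and \(F_{j+3}\) partition \(G\). Combine them
into one function \(f_j\), adding a constant to \(F_j\) so that it exceeds
\(F_{j+3}\). Each edge between the two domains has its column in the first, so
\(f_j\) is an extension. It reverses all nonedges between \(V_j\) and \(V_{j+3}\). A
nonedge between \(V_i\) and \(V_{i+1}\) is reversed by \(F_i\) or by \(F_{i+1}\),
because the coloring is \(\Pi\)-invariant. Hence \(\dim G\leq3\). This proves the
claim.

Among the cycles with positive winding number, choose \(C\) with the least ratio
of length to winding number, and subject to this with the least length. Let it
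have length \(2q\) and winding number \(p\). Closed walks decompose into cycles and
backtracks, so \(q<3p\).

The preimage of \(C\) in \(\wG\) is a union of disjoint two-way infinite paths, which
we call lines. Give their vertices integer positions so that a forward step adds
\(p\), the map \(g\) adds \(2q\), and some row has position \(0\). Let \(u\sim v\) be
vertices on lines, with \(\Delta=\pos(v)-\pos(u)\geq p\). In \(G\), follow the image
of \(uv\) and then return forward along \(C\), in \(l\leq2q-1\) steps. This closed
walk has length \(l+1\) and winding number \((\Delta+lp)/2q>0\), so it is a cycle.
By the choice of \(C\), we have \(\Delta=p\) and \(l=2q-1\). Thus \(uv\) is an edge of
a line. It follows that the lines are induced, and that adjacent vertices on
different lines have positions differing by less than \(p\).

Conversely, let \(u_0\) and \(v_0\) lie on opposite sides and on different lines,
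with positions differing by at most \(p\). Number the two lines forward as \((u_t)\)
and \((v_t)\). By the previous paragraph, the only possible edges between them
are the pairs \(u_tv_t\). By Lemma~\ref{lem:line}, no two consecutive pairs are
both missing. If \(u_0\not\sim v_0\), then \(u_{-1}u_0u_1v_1v_0v_{-1}\) is a reduced
walk with adjacent ends, contrary to~\eqref{eq:induced}. So \(u_0\sim v_0\), and
their positions differ by less than \(p\).

Therefore a row and a column on the lines are adjacent exactly when their
positions differ by at most \(p\). Moreover, two vertices on the same side cannot
have the same position, since the successor of one would then differ from the
other by exactly \(p\). The cycle \(C\) has \(q\) rows and \(q\) columns. So the rows
occupy all positions \(2x\) and the columns all positions \(2i+p\), with adjacency
if and only if \(i\leq x\leq i+p\). Hence \(C\) induces \(G_{p,q}\).

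Finally, if \(q\leq2p\), then the rows at positions \(0\) and \(2q\) are at distance
at most four. This is impossible, as they have the same image in \(G\).
\end{proof}

\section{Products with a generalized crown}\label{sec:crowns}

Throughout this section, \(2p<q<3p\). In particular \(p\geq2\), and \(q=5\) if
\(p=2\).

\begin{proposition}\label{prop:two-crowns}
If also \(2p'<q'<3p'\), then \(\dim(G_{p,q}\times G_{p',q'})\geq5\).
\end{proposition}

\begin{proof}
Let \(f_1\) belong to a realizer. After rotating both factors, we may assume that
\((0,0)\) maximizes \(f_1\) among the rows. Put \(J=[-1,p-1]\) and \(J'=[-1,p'-1]\).
The four nonedges
\[
\begin{aligned}
 &\bigl((1,0),\,[-p,0]\times J'\bigr), &&\bigl((-1,0),\,[0,p]\times J'\bigr),\\
 &\bigl((0,1),\,J\times[-p',0]\bigr), &&\bigl((0,-1),\,J\times[0,p']\bigr)
\end{aligned}
\]
conflict pairwise. Each of their columns is adjacent to \((0,0)\), so \(f_1\)
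reverses none of them. Four further extensions are needed.
\end{proof}

For the rest of the section, let \(Q\) be a poset with \(\dim Q\geq4\), and suppose
that \(G_{p,q}\times G_Q\) has a realizer \(f_1,\ldots,f_4\). We show that \(p=2\),
and then that \(G_Q\) is orientable.

Suppose that \(a\sim b'\) and \(a'\sim b\) in a bigraph. If \((a,b)\) and \((a',b')\)
are edges, we call them \emph{close}. Edges sharing a vertex are close. If
\((a,b)\) is an edge and \((a',b')\) is a nonedge, we say that the edge \emph{sees}
the nonedge.

For a nonedge \(n\) of \(G_{p,q}\) and an edge \(m\) of \(G_Q\), choose a color
\(c_m(n)\in[4]\) whose extension reverses \(n\times m\). For an edge \(e\) of
\(G_{p,q}\) and a nonedge \(z\) of \(G_Q\), choose a color \(\alpha_z(e)\) whose
extension reverses \(e\times z\). Conflicts in the product give three rules.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
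\item If \(m,m'\) are close and \(n,n'\) conflict, then \(c_m(n)\neq c_{m'}(n')\).
\item If \(e\) sees \(n\) and \(m\) sees \(z\), then \(c_m(n)\neq\alpha_z(e)\).
\item If \(e,e'\) are close and \(z,z'\) conflict, then
\(\alpha_z(e)\neq\alpha_{z'}(e')\).
\end{enumerate}

\subsection{The case \texorpdfstring{\(p\geq3\)}{p at least 3}}

Call a color \emph{active} at \((e,m)\) if it equals \(c_m(n)\) for some \(n\) seen by
\(e\).

\begin{lemma}\label{lem:active}
There is a nonempty set \(\mathcal M\) of pairwise close edges of \(G_Q\) with the
following property. If two colors are both active at \((e,m)\) for all
\(m\in\mathcal M\), then for some \(m\in\mathcal M\) no other color is active at
\((e,m)\).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:four-posets}, and let \(\mathcal M\) consist of the pairs of a
minimal and a maximal element of the subposet found there. Each of these edges
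sees a nonedge, so by (b) some color is inactive at \((e,m)\). If the property
fails at \(e\), then each \(m\in\mathcal M\) has exactly one inactive color. This
color equals \(\alpha_z(e)\) for every \(z\) seen by \(m\), and only two colors are
available for it.

For \(\two^2=\{0,x,y,1\}\), the edge \((0,1)\) sees both \((x,y)\) and \((y,x)\),
contrary to (c). For \(Z_3\), two of the three edges, say \((0,x)\) and \((0,y)\),
have the same inactive color. They see \((x,y)\) and \((y,x)\), respectively, again
contrary to (c). The case of \(Z_3^d\) is dual. For \(C_2\), with \(a,a'<b,b'\), the
edges \((a,b)\) and \((a,b')\) both see \((a',a)\), so they have the same inactive
color. They see \((b,b')\) and \((b',b)\), respectively, and (c) fails once more.
\end{proof}

\begin{proposition}\label{prop:p-two}
We have \(p=2\).
\end{proposition}

\begin{proof}
Suppose that \(p\geq3\). For \(y\in\Z_q\), consider the right and left nonedges
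\[
  R_y=\bigl(y,[y-p-1,y-1]\bigr),\qquad L_y=\bigl(y,[y+1,y+p+1]\bigr).
\]
Then \(R_y\) and \(L_w\) conflict if \(y\in[w+1,w+p+1]\). An edge \((x,[i,i+p])\) sees
\(L_w\) for \(i\leq w<x\) and \(R_y\) for \(x<y\leq i+p\).

Let \(U_j\) be the set of \(y\) with \(c_m(R_y)=j\) for some \(m\in\mathcal M\). Define
\(V_j\) likewise for the left nonedges. Choose a row \((t,a)\) maximizing \(f_j\)
among those for which \(a\) is a row of an edge in \(\mathcal M\). Since the edges
of \(\mathcal M\) are close, no nonedge whose column contains \(t\) receives color
\(j\) from them. Thus \(|U_j|,|V_j|\leq q-p-1\). By (a), \(U_j\) is disjoint from
\(V_j+[1,p+1]\). Hence
\begin{equation}\label{eq:size}
  |U_j|+|V_j|\leq q-p.
\end{equation}
Equality requires that \(V_j\) be a nonempty interval and that \(U_j\) be the
nonempty complement of \(V_j+[1,p+1]\).

Call one of these \(2q\) nonedges \emph{private} if all \(c_m\) with
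\(m\in\mathcal M\) give it the same color, and \emph{shared} otherwise.
By~\eqref{eq:size}, the number of shared nonedges is at most
\begin{equation}\label{eq:shared}
  4(q-p)-2q\leq2p-2.
\end{equation}
Since \(3(q-p)<2q\), every color occurs on a private nonedge.

A \emph{change} is a passage, in cyclic order, from a private right nonedge to
the next one when their colors differ. Changes among left nonedges are defined
in the same way. Each change skips at least \(p-2\) shared nonedges. Indeed, let
\(R_y\) and \(R_{y'}\) be private with different colors, where
\(1\leq y'-y\leq p-2\). The edge \((y-1,[y-2,y+p-2])\) sees both of them and also
\(L_{y-2}\), which conflicts with both. This contradicts Lemma~\ref{lem:active}.
The left side is symmetric.

If the private nonedges on one side have at most one color, that side has at
least \(p+1\) shared nonedges, and the other side has at least three changes. Then
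\(p+1+3(p-2)\leq2p-2\), which is false. So each side has at least two changes, and
\eqref{eq:shared} gives \(4(p-2)\leq2q-4p\leq2p-2\). Therefore \(p=3\) and \(q=8\),
and all the estimates are tight. Each side has exactly two changes and two shared
nonedges, which are not consecutive. Each shared nonedge receives exactly two
colors, and \eqref{eq:size} is an equality for every \(j\).

We may let the private right nonedges have colors \(1,2\) and the private left
nonedges have colors \(3,4\). Each of \(V_1,V_2,U_3,U_4\) is then a single shared
position. So \(U_1\) and \(U_2\) are intervals of size four that contain two shared
positions in total, counted with multiplicity. One of them, say \(U_1\), has a
private end. Write \(V_1=\{w\}\), so that \(U_1=[w-3,w]\).

Suppose that \(R_w\) is private. The edge \((w-1,[w-2,w+1])\) sees \(L_{w-2}\),
\(R_w\), and \(R_{w+1}\). These have three different colors for every
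\(m\in\mathcal M\), so \(L_{w-2}\) is shared by Lemma~\ref{lem:active}. If instead
\(R_{w-3}\) is private, the same argument with \(L_{w-6},R_{w-4},R_{w-3}\) shows that
\(L_{w-6}=L_{w+2}\) is shared. In both cases the two shared left nonedges are at
distance two. This leaves five consecutive private left nonedges, necessarily of
one color. But \(|V_j|\leq4\), a contradiction.
\end{proof}

\subsection{The case \texorpdfstring{\(p=2\)}{p = 2}}

The nonedges of \(G_{2,5}\) form a \(10\)-cycle. Label the vertices by \(\Z_{10}\) so
that the nonedges are \(n_i=\{i,i+1\}\). Two nonedges conflict exactly when their
indices have cyclic distance at least three. The edges are the pairs \(\{i,i+3\}\)
and the five \emph{diameters} \(\{i,i+5\}\). The edge \(\{i,i+3\}\) sees
\(n_{i+5},n_{i+6},n_{i+7}\), and the diameter \(\{i,i+5\}\) sees \(n_{i+2},n_{i+7}\).

\begin{proposition}\label{prop:partner}
The bigraph \(G_Q\) is orientable.
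\end{proposition}

\begin{proof}
The ends of a link of \(G_Q\) form a nonedge \(z\), which is seen by its middle edge
\(m\). Associate with the link the colorings \(c=c_m\) and \(\alpha=\alpha_z\). A color
class of \(c\) lies within three consecutive nonedges, so all four classes are
nonempty. Say that a diameter \(e=\{v,v+5\}\) \emph{points to} \(v\) if the class of
color \(\alpha(e)\) lies in \(\{n_{v-2},\ldots,n_{v+1}\}\). It cannot point to both
ends. Call the link \emph{even} if at least three diameters point to their even
ends, and \emph{odd} if at least three point to their odd ends. No link is both.

\medskip
\noindent\textbf{Claim.}
Let \(v_0\cdots v_4\) be reduced. One of its two links is even and stays even under
every sequence of flips. The other is odd and stays odd.

\smallskip
Let \((c,\alpha)\) and \((\bar c,\bar\alpha)\) belong to the two links. Their middle
edges are close, and their nonedges conflict. By (a), the nonedges that have a
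given color in \(c\) or \(\bar c\) lie in a window of three consecutive nonedges.
The four windows cover all ten nonedges. The claim is invariant under rotations
of \(\Z_{10}\) and renaming of colors. So we may assume that the windows of colors
\(1,2,3,4\) start at
\[
  (0,3,6,9),\qquad(0,3,6,8),\qquad\text{or}\qquad(0,3,5,8).
\]
In all three cases, both \(c\) and \(\bar c\) give \(n_2\) the color \(1\), give
\(n_3,n_4\) the color \(2\), give \(n_6,n_7\) the color \(3\), and give \(n_9\) the color
\(4\).

If an edge sees two of these colors, then by (b) and (c) the colorings \(\alpha\)
and \(\bar\alpha\) give it the other two colors. By (c), no color is used by both
\(\alpha\) and \(\bar\alpha\) on edges at the same vertex. Exchanging the links if
necessary, we have \(\alpha(\{2,7\})=1\). The first six columns of the following
table are then forced.
\begin{center}
\small
\begin{tabular}{@{}lcccccccc@{}}
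\toprule
Edge&\(\{2,7\}\)&\(\{2,5\}\)&\(\{2,9\}\)&\(\{0,5\}\)&\(\{0,7\}\)&\(\{6,9\}\)&\(\{4,7\}\)&\(\{4,9\}\)\\
\midrule
Indices seen&\(4,9\)&\(7,8,9\)&\(4,5,6\)&\(2,7\)&\(2,3,4\)&\(1,2,3\)&\(9,0,1\)&\(1,6\)\\
\(\alpha\)&1&1&1&4&4&3&2&2\\
\(\bar\alpha\)&3&2&4&2&3&4&3&4\\
\bottomrule
\end{tabular}
\end{center}

Suppose that the windows start at \((0,3,6,9)\). Then \(n_5\) has color \(2\) and
\(n_8\) has color \(3\). The colors available on \(\{0,3\}\), \(\{3,6\}\), and \(\{1,6\}\)
are \(\{1,4\}\), \(\{1,2\}\), and \(\{1,4\}\), respectively. From \(\alpha(\{0,5\})=4\) we
get \(\bar\alpha(\{0,3\})=1\), and then \(\bar\alpha(\{3,6\})=1\). Now \(\bar\alpha\) uses
both \(1\) and \(4\) at the vertex \(6\), and no color remains for \(\alpha(\{1,6\})\).
So one of the other two cases holds. In these, \(n_1\) has color \(1\) in both \(c\)
and \(\bar c\), which forces the last two columns of the table.

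A flip leaves the nonedge of a link unchanged and replaces the middle edge by a
close edge. So the restrictions given by (b) and the table persist under flips.
By (a), two conflicting nonedges confined to the same two colors keep their
colors.

For the first link, the table confines color \(1\) to \(n_0,\ldots,n_3\). It confines
\(n_4,n_7\) to the colors \(2,3\), and \(n_6,n_9\) to the colors \(3,4\). Hence \(n_4\)
keeps color \(2\) and \(n_9\) keeps color \(4\). Also \(n_6\) never has color \(2\), and
\(n_7\) never has color \(4\). Thus the diameters \(\{2,7\},\{4,9\},\{0,5\}\) always
point to \(2,4,0\).

For the second link, the table confines color \(3\) to \(n_5,\ldots,n_8\) and color
\(4\) to \(n_7,\ldots,n_0\). So \(n_1,n_4\) are confined to the colors \(1,2\), and
\(n_4\) keeps color \(2\). Also \(n_2\) never has color \(2\). Thus the same diameters
always point to \(7,9,5\). This proves the claim.

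Read each link from its row end to its column end. Give it the sign \(-1\) if it
stays odd under every sequence of flips, and the sign \(1\) otherwise. Give its
reverse the opposite sign. Conditions (O1) and (O3) hold by definition. The two
links in (O2) start on opposite sides, so (O2) follows from the claim.
\end{proof}

\section{Proofs of the main results}\label{sec:main-results}

\begin{theorem}\label{thm:two}
For every \(d\geq4\) there are a poset \(Q\) of dimension \(d\) and an integer \(c(d)\)
such that
\[
  \dim(X\times Q)\leq\max\{\dim X,c(d)\}+2
\]
for every poset \(X\). Conversely, \(\dim(\two^m\times Q)\geq m+2\) for every
\(m\geq1\) and every poset \(Q\) with \(\dim Q\geq4\).
\end{theorem}

\begin{proof}
For \(d=4\), take \(Q=S_4\) and \(c(4)=2\), and use~\eqref{eq:standard}. For \(d\geq5\),
let \(c(d)\) be the least \(N\geq7\) with \(\dim T_N\geq d\). It exists by
Proposition~\ref{prop:ramsey}. Deleting points from \(T_N\) one at a time, we reach
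a poset \(Q\) of dimension exactly \(d\). Proposition~\ref{prop:covering} and
Lemma~\ref{lem:covering} give the upper bound. The converse is a case of
Proposition~\ref{prop:discs}.
\end{proof}

Put \(c(3)=2\). The function \(c\) is nondecreasing.

\begin{theorem}\label{thm:many}
Let \(3\leq d_1,\ldots,d_k\leq d\), and put \(w=\sum_i\min\{d_i-2,2\}\). Then
\[
  \max\{w,k+2\}\leq\mu(d_1,\ldots,d_k)\leq w+c(d),
\]
where \(c(d)\) depends only on \(d\), and \(c(3)=c(4)=2\).
\end{theorem}

\begin{proof}
The lower bounds are Propositions~\ref{prop:discs} and~\ref{prop:circles}. For the
upper bound, take \(P_i=S_3\) if \(d_i=3\), and otherwise take the poset of
Theorem~\ref{thm:two}. By that theorem and~\eqref{eq:standard}, multiplying a
poset \(X\) by \(P_i\) increases \(\max\{\dim X,c(d)\}\) by at most
\(\min\{d_i-2,2\}\). Start from the one-point poset and multiply by each factor in
turn.
\end{proof}

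\begin{corollary}\label{cor:powers}
For every \(d\geq3\),
\[
  \min_{\dim P=d}\ \lim_{k\to\infty}\frac{\dim(P^k)}{k}=\min\{d-2,2\}.
\]
\end{corollary}

\begin{proof}
The limit exists because \(\dim(P^k)\) is subadditive in \(k\). The upper bound in
Theorem~\ref{thm:many} was obtained with equal factors for equal dimensions, so
both bounds apply to powers.
\end{proof}

\begin{theorem}\label{thm:four}
If \(\dim P\geq4\) and \(\dim Q\geq4\), then \(\dim(P\times Q)\geq5\).
\end{theorem}

\begin{proof}
Suppose that \(G_P\times G_Q\) has a realizer of size four. By
Proposition~\ref{prop:mobius}, one factor, say \(G_P\), is orientable. By
Theorem~\ref{thm:structure}, it contains an induced \(G_{p,q}\) with \(2p<q<3p\).
Restrict the realizer to \(G_{p,q}\times G_Q\). Propositions~\ref{prop:p-two}
and~\ref{prop:partner} show that \(G_Q\) is orientable too. By
Theorem~\ref{thm:structure} again, \(G_Q\) contains an induced \(G_{p',q'}\) with
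\(2p'<q'<3p'\). Then \(\dim(G_{p,q}\times G_{p',q'})\leq4\), contrary to
Proposition~\ref{prop:two-crowns}.
\end{proof}

\section*{Declarations}

\paragraph{Program availability.}
No proof in this paper depends on a computer calculation or on external data.

\begin{thebibliography}{99}

\bibitem{AS}
A. Abram and A. Segovia,
Dimension of unicycle posets.
arXiv:2505.16837 (2025).

\bibitem{Bergman}
G. M. Bergman,
Some frustrating questions on dimensions of products of posets.
\textit{Discrete Math.} 349 (2026), Article 115002.

\bibitem{Cogis}
O. Cogis,
On the Ferrers dimension of a digraph.
\textit{Discrete Math.} 38 (1982), 47--52.

\bibitem{DDF}
J.-P. Doignon, A. Ducamp, and J.-C. Falmagne,
On realizable biorders and the biorder dimension of a relation.
\textit{J. Math. Psych.} 28 (1984), 73--109.

\bibitem{DW1}
Z. Dong and K. Wang,
The Kelly--Trotter product conjecture for posets of dimension three.
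arXiv:2608.14434 (2026).

\bibitem{DW2}
Z. Dong and K. Wang,
The Kelly--Trotter conjecture and dimension of poset products.
arXiv:2609.31441 (2026).

\bibitem{DM}
B. Dushnik and E. W. Miller,
Partially ordered sets.
\textit{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{EH}
P. Erd\H{o}s and A. Hajnal,
On chromatic number of infinite graphs.
In: \textit{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, pp. 83--98.

\bibitem{FMW}
S. Felsner, T. M\"utze, and M. Wittmann,
Order dimension, grids, and products.
\textit{Order} 42 (2025), 811--827.

\bibitem{FT}
S. Felsner and W. T. Trotter,
Dimension, graph and hypergraph coloring.
\textit{Order} 17 (2000), 167--177.

\bibitem{Gallai}
T. Gallai,
Transitiv orientierbare Graphen.
\textit{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{HH}
P. Hell and J. Huang,
Lexicographic orientation and representation algorithms for comparability
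graphs, proper circular arc graphs, and proper interval graphs.
\textit{J. Graph Theory} 20 (1995), 361--374.

\bibitem{Husemoller}
D. Husemoller,
\textit{Fibre Bundles}, 3rd ed.
Springer, New York, 1994.

\bibitem{KT}
D. Kelly and W. T. Trotter,
Dimension theory for ordered sets.
In: I. Rival (Ed.), \textit{Ordered Sets}, D. Reidel, 1982, pp. 171--211.

\bibitem{Lovasz}
L. Lov\'asz,
Kneser's conjecture, chromatic number, and homotopy.
\textit{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Matousek}
J. Matou\v{s}ek,
\textit{Using the Borsuk--Ulam Theorem}.
Springer, Berlin, 2003.

\bibitem{Reuter}
K. Reuter,
On the dimension of the Cartesian product of relations and orders.
\textit{Order} 6 (1989), 277--293.

\bibitem{Skopenkov}
M. Skopenkov,
Embedding products of graphs into Euclidean spaces.
\textit{Fund. Math.} 179 (2003), 191--198.

\bibitem{Trotter1974}
W. T. Trotter,
Dimension of the crown \(S_n^k\).
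\textit{Discrete Math.} 8 (1974), 85--103.

\bibitem{Trotter1985}
W. T. Trotter,
The dimension of the Cartesian product of partial orders.
\textit{Discrete Math.} 53 (1985), 255--263.

\bibitem{Trotter1992}
W. T. Trotter,
\textit{Combinatorics and Partially Ordered Sets: Dimension Theory}.
Johns Hopkins University Press, Baltimore, 1992.

\end{thebibliography}
\end{document}
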